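\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{alex}}
\newtheorem*{corC}{Corollary \ref{tori}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ej}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\kp}{\mathcal{K}_{\mathcal{P}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
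\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Local indicability with one arbitrary relator]{Local indicability of groups with concatenable presentations and one arbitrary relator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study presentations in which all relators but one satisfy a weakened form of the concatenability condition of Barreto and Minian, with no restriction on deficiency or homology. The second $L^2$-Betti number of such a presentation is at most $1$. We prove that, unless it equals $1$, the group is locally indicable if and only if it is torsion-free. The value $1$ must be excluded. We obtain a criterion in terms of the Alexander matrix, and applications to one-relator quotients of free-by-cyclic groups and to Adian presentations.
\end{abstract}

\maketitle

\section{Introduction}

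A group is locally indicable if every nontrivial finitely generated subgroup maps onto $\Z$. The notion goes back to Higman's work on group rings \cite{hig}. A basic theorem of Brodskii \cite{br} and Howie \cite{h1} says that a one-relator group is locally indicable exactly when it is torsion-free. This fails as soon as there are two relators, even for presentations with the homology of a circle.

Howie \cite[Theorem 6.2]{h2} treated certain presentations with three generators and two relators by imposing a condition on only one of the relators. Barreto and Minian \cite[Theorems 2.5 and 2.9]{bm1} extended this to presentations $\langle a_1,\dots,a_{k+2}\mid r_1,\dots,r_k,s\rangle$ of groups $G$ with $H_1(G)=\Z$. Their theorem says that $G$ is locally indicable if the minima of $r_1,\dots,r_k$ with respect to an epimorphism $G\to\Z$ are concatenable. Their results in higher deficiency \cite[Theorem 2.18]{bm1}, \cite{bm2} put a condition on every relator, and require the homology of a wedge of circles.

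We keep the arbitrary relator $s$ and remove the hypotheses on deficiency and homology. We also weaken concatenability to relative concatenability (Definition \ref{defconc}). The outcome is an analogue of the Brodskii--Howie theorem. We write $\kp$ for the standard $2$-complex of a presentation $\pe$.

\begin{thmA}
Let $\pe=\langle a_1,\dots,a_n\mid r_1,\dots,r_k,s\rangle$ present a group $G$, and suppose that $r_1,\dots,r_k$ are relatively concatenable with respect to an epimorphism $\varphi:G\to\Z$. Then $b_2^{(2)}(\kp)\le 1$. If $b_2^{(2)}(\kp)\neq 1$, the following are equivalent:
\begin{enumerate}
\item $G$ is locally indicable;
\item $b_2^{(2)}(\kp)=0$;
\item $\kp$ is aspherical;
\item $G$ is torsion-free.
\end{enumerate}
\end{thmA}

The substance of the theorem is that (4) implies (1). This is false for $b_2^{(2)}(\kp)=1$ (Example \ref{exhig}). Both the hypothesis and the absence of torsion can often be read from the Alexander matrix.

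\begin{thmB}
Let $\pe$ and $\varphi$ be as in Theorem \ref{main}. If the Alexander matrix of $(\pe,\varphi)$ has rank $k+1$, then $b_2^{(2)}(\kp)<1$. If it has rank $k+1$ modulo every prime, then $G$ is locally indicable and $\kp$ is aspherical.
\end{thmB}

The last hypothesis holds whenever $H_1(G)$ is free abelian of rank $n-k-1$, so the theorem of Barreto and Minian is a special case. It also holds for many presentations with $H_2(\kp)\ne0$ (Example \ref{exh2}). Our proof is independent of theirs. This matters because a lemma used in \cite{bm1} does not hold as stated (Remark \ref{gap}); the argument below confirms their theorem.

Our main application makes no reference to presentations. It covers, in particular, all finitely generated free-by-cyclic groups, where the free kernel may have infinite rank.

\begin{corC}
Let $H$ be a finitely generated ascending HNN extension of a free group of any rank, with associated epimorphism $\varphi:H\to\Z$. Let $s\in\ker\varphi$ and $G=H/\nc{s}$. If $b_1^{(2)}(G)\neq b_1^{(2)}(H)$, then $G$ is locally indicable if and only if it is torsion-free.
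\end{corC}

Corollary \ref{adian} is an application to Adian presentations. The applications in \cite{h2,bm1} were chiefly to labelled oriented trees, whose asphericity is now covered by the recent preprint \cite{wh} on Whitehead's conjecture. We do not use \cite{wh}, and our complexes need not embed in contractible $2$-complexes.

As in \cite{h2,bm1}, the proof adds the translates of $s$ one at a time in an infinite cyclic cover. The difficulty is that a translate may involve a new generator only in a way that disappears modulo the earlier translates. We show that this does not happen once the presentation has been chosen to minimize a suitable von Neumann dimension. The step that lowers this dimension (Proposition \ref{merge}) is a version, for several relators, of the one-relator pushout inequality of Louder and Wilton \cite{lw}. Its proof combines their up-down lemma with linear algebra over Hughes-free division rings, in the spirit of \cite{jl}. The idea of deducing injectivity from minimal complexity in a mapping torus comes from Feighn and Handel \cite{fh}.

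\section{Main results}

Let $\pe$ be a finite presentation of $G$ and let $\varphi:G\to\Z$ be an epimorphism. Consider an occurrence of a generator $a$ in a relator. Its \emph{level} is $\varphi(w)$ if it ends the initial subword $wa$, and $\varphi(wa^{-1})$ if it ends the initial subword $wa^{-1}$. These are the $I$-values of \cite{bm1}.

\begin{definition}\label{defconc}
The relators $r_1,\dots,r_k$ are \emph{relatively concatenable} with respect to $\varphi$ if, after renumbering generators and relators, there are integers $c_1,\dots,c_k$ with the following property. For $j\le k$, define the \emph{height} of an occurrence of $a_j$ to be its level plus $c_j$. Then, for each $i$, the occurrences of $a_1,\dots,a_k$ in $r_i$ of least height include exactly one occurrence of $a_i$ and no occurrence of $a_j$ with $j>i$.
\end{definition}

Nothing is asked of the generators $a_j$ with $j>k$. Relators with concatenable minima in the sense of \cite{bm1} are relatively concatenable with all $c_j=0$. For $k=1$ the definition says that $r_1$ has a unique relative minimum at some generator, as in \cite[Corollary 2.12]{bm1}.

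The \emph{Alexander matrix} of $(\pe,\varphi)$ is the Fox Jacobian of $\pe$, mapped by $\varphi$ to $\Z[z^{\pm1}]$. It is the second boundary map of the infinite cyclic cover of $\kp$. Its rows are therefore independent over $\KK(z)$, for a field $\KK$, if and only if this cover has trivial second homology over $\KK$.

\begin{thm}\label{main}
Let $\pe=\langle a_1,\dots,a_n\mid r_1,\dots,r_k,s\rangle$ present a group $G$, and suppose that $r_1,\dots,r_k$ are relatively concatenable with respect to an epimorphism $\varphi:G\to\Z$. Then $b_2^{(2)}(\kp)\le 1$. If $b_2^{(2)}(\kp)\neq 1$, the following are equivalent:
\begin{enumerate}
\item $G$ is locally indicable;
\item $b_2^{(2)}(\kp)=0$;
\item $\kp$ is aspherical;
\item $G$ is torsion-free.
\end{enumerate}
\end{thm}

\begin{thm}\label{alex}
Let $\pe$ and $\varphi$ be as in Theorem \ref{main}. If the Alexander matrix of $(\pe,\varphi)$ has rank $k+1$, then $b_2^{(2)}(\kp)<1$. If it has rank $k+1$ modulo every prime, then $G$ is locally indicable and $\kp$ is aspherical.
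\end{thm}

\begin{corollary}\label{wedge}
Let $\pe$ and $\varphi$ be as in Theorem \ref{main}. If $H_1(G)$ is free abelian of rank $n-k-1$, then $G$ is locally indicable.
\end{corollary}

Indeed, at $z=1$ the Alexander matrix becomes the matrix of exponent sums, which here has rank $k+1$ modulo every prime. The case $n=k+2$ contains \cite[Theorems 2.5 and 2.9, Corollary 2.12]{bm1}.

Before the proofs we fix some terminology and state the known results that we need. A \emph{$Q$-tree} is a simplicial tree on which the group $Q$ acts without inversions and with trivial edge stabilizers. A \emph{splitting} is a decomposition $Q=V_1*\dots*V_r*F(Y)$, and the $V_j$ are its \emph{vertex groups}. Its tree is the Bass--Serre tree of the graph of groups with a trivial central vertex, an edge to each $V_j$, and a loop for each element of $Y$. A \emph{fundamental segment} of a hyperbolic element $w$ is a segment $[v,wv]$ of its axis. For a normal subgroup $R$, we write $x\sim y \pmod R$ if $x$ and $y$ are conjugate modulo $R$.

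\begin{thm}[Brodskii, Howie]\label{bh}
Suppose that $Q$ has a splitting with locally indicable vertex groups. Let $w\in Q$ be hyperbolic in its tree and not a proper power. Then $Q/\nc{w}$ is locally indicable, and the vertex groups embed in it. Moreover, the edges of a fundamental segment of $w$ lie in distinct orbits of $\nc{w}$.
\end{thm}

See \cite{br}, \cite[Theorem 4.3]{h0} and \cite[Theorem 4.2 and Corollary 3.4]{h1}. The last assertion is spelled out in \cite[Section 2]{bm2}.

\begin{thm}[Howie {\cite[Corollary 5.5]{h0}}]\label{equations}
Let $\Pi$ be locally indicable. Let $w_1,\dots,w_h\in\Pi*F(Y)$ have linearly independent vectors of exponent sums in the letters $Y$. Then $\Pi$ embeds in $(\Pi*F(Y))/\nc{w_1,\dots,w_h}$.
\end{thm}

\begin{thm}[Jaikin-Zapirain and L\'opez-\'Alvarez \cite{jla}]\label{hughes}
Let $Q$ be a countable locally indicable group. Then every finite complex with fundamental group $Q$ has integral $L^2$-Betti numbers. Moreover, $\Q[Q]$ embeds in a division ring $D$ that is Hughes-free: if $Q_0\le Q$ is finitely generated, $\psi:Q_0\to\Z$ is a homomorphism and $\psi(z)=1$, then the powers of $z$ are linearly independent over the division subring generated by $\Q[\ker\psi]$.
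\end{thm}

Suppose that a group $F$ maps to a group $Q$ and that $\Lambda$ is a ring containing $\Z[Q]$. Put $\Omega_\Lambda(F)=\Lambda\otimes_{\Z[F]}I_F$, where $I_F$ is the augmentation ideal, and put $dx=1\otimes(x-1)$. Then $d(xy)=dx+x\,dy$. If $w$ is trivial in $Q$, then $d(gwg^{-1})=g\,dw$. If $F$ is free, then $\Omega_\Lambda(F)$ is a free module on the elements $dx$, with $x$ ranging over a basis.

\subsection*{Merging conjugates of relators}

In this subsection $Q$ is a countable locally indicable group and $D$ is the division ring of Theorem \ref{hughes}.

\begin{lemma}\label{order}
Every finite set $\Sigma\subset Q$ has a total order with the following property. Let $M_q$ $(q\in\Sigma)$ be rational square matrices of the same size. If the first or the last nonzero one is invertible, then $\sum_q qM_q$ is invertible over $D$.
\end{lemma}

\begin{proof}
We use induction on $|\Sigma|$, the case $|\Sigma|=1$ being clear. After a left translation we may assume that $1\in\Sigma$. Choose an epimorphism $\psi:\langle\Sigma\rangle\to\Z$ and an element $z$ with $\psi(z)=1$. Then $\psi$ is not constant on $\Sigma$. Order $\Sigma$ by the value of $\psi$, and order each level set by induction.

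Write $\sum_q qM_q=\sum_l z^lA_l$, where the $A_l$ are matrices over $\Q[\ker\psi]$. By induction, the first or the last nonzero $A_l$ is invertible over $D$. It is then invertible over the division subring $D_0$ generated by $\Q[\ker\psi]$. The subring generated by $D_0$ and $z^{\pm1}$ is a skew Laurent polynomial ring. Comparing extreme terms shows that no nonzero row vector over this ring annihilates $\sum_l z^lA_l$. The ring is an Ore domain, so the matrix is invertible over its field of fractions, which lies in $D$.
\end{proof}

\begin{definition}\label{defred}
Let $F\to Q$ be an epimorphism from a free group, and let $s_0,\dots,s_m$ lie in its kernel $K$. The sequence $s_0,\dots,s_m$ is \emph{$Q$-reducible} if for each $i$ there is an $F$-tree $\T_i$ in which $s_0,\dots,s_{i-1}$ are elliptic, $s_i$ is hyperbolic, and the edges of a fundamental segment of $s_i$ lie in distinct $K$-orbits.

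A \emph{marked subgroup} is a pair $(U,S)$, where $U\le F$ is finitely generated and $S\subset U$ is a finite set of $F$-conjugates of $s_0,\dots,s_m$, no two of which are conjugate in $U$. A conjugate of $s_i$ has \emph{type} $i$.
\end{definition}

The following notation is used in the next two proofs. Fix $i$ and an oriented edge $e$ on the axis of $s_i$ in $\T_i$. Let $u_1e,\dots,u_Le$ be the translates of $e$ in the given fundamental segment. The elements $u_l\in F$ have distinct images in $Q$. Write the elements of $S$ of type $i$ as $w_j=g_js_ig_j^{-1}$, for $1\le j\le h$. The cosets $Ug_j$ are distinct, because the $w_j$ are not conjugate in $U$.

\begin{lemma}\label{indep}
Let $s_0,\dots,s_m$ be $Q$-reducible and let $(U,S)$ be a marked subgroup. Then the elements $dw$, for $w\in S$, are linearly independent in $\Omega_D(U)$.
\end{lemma}

\begin{proof}
Suppose there is a linear dependence, and let $i$ be the largest type that occurs in it. Fix a vertex $v$ of $\T_i$. For $g\in U$, let $\partial g\in\Z[F]$ be the signed sum of the elements $u$ such that the path $[v,gv]$ crosses $ue$. This is a derivation, so it induces a linear map
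\[
\Omega_D(U)\to D\otimes_{\Z[U]}\Z[F].
\]
The target has a basis of elements $b_{Ug}=g^{-1}\otimes g$, indexed by the cosets $Ug$.

If $w\in U$ is trivial in $Q$, the image of $dw$ does not depend on $v$. Hence it vanishes for elements of type less than $i$. Taking $v$ on the axis of $w_j$, we see that $g_j^{-1}dw_j$ maps to $\sum_l\pm u_l\,b_{Ug_ju_l}$.

Let $u_{l_0}$ come first in the order of Lemma \ref{order} on the images of the $u_l$. The coordinates of our $h$ vectors at the $h$ distinct cosets $Ug_ju_{l_0}$ form a matrix $\sum_lu_lM_l$, where the $M_l$ are integral and $M_{l_0}=\pm I$. This matrix is invertible, which contradicts the dependence.
\end{proof}

\begin{prop}\label{merge}
Let $s_0,\dots,s_m$ be $Q$-reducible, and put $R_i=\nc{s_0,\dots,s_i}$ and $R_{-1}=1$. Let $(U,S)$ be a marked subgroup, and let $J$ be the set of types that occur in $S$. Then there are a finitely generated subgroup $C\le F$, a homomorphism $\rho:U\to C$ and elements $c_i\in C$ $(i\in J)$ such that:
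\begin{enumerate}
\item $\rho(u)\equiv u\pmod{R_m}$ for all $u\in U$;
\item $c_i\sim s_i\pmod{R_{i-1}}$;
\item $\rho$ sends every element of $S$ of type $i$ to a $C$-conjugate of $c_i$;
\item $\rk C-|J|\le\rk U-|S|$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=-1$ take $C=U$. For the inductive step, use the notation above with $i=m$.

Suppose first that $h\ge2$. We construct a marked subgroup $(U',S')$ with fewer elements of type $m$ and with $\rk U'-|S'|\le\rk U-|S|$. We also construct a homomorphism $U\to U'$ that is the identity modulo $R_m$ and sends each element of $S$ to a $U'$-conjugate of an element of $S'$ of the same type.

\smallskip\noindent
\textbf{Case 1.} \emph{Some coset $Ug_ju_l$ arises from only one pair $(j,l)$.}
Collapse every edge of $\T_m$ outside the $U$-orbit of $g_ju_le$. This gives a $U$-tree with one orbit of edges. In it $w_j$ has translation length $1$, and all other elements of $S$ are elliptic. Hence $U=U'*\langle w_j\rangle$, and the other elements of $S$ have $U$-conjugates in $U'$. Let $S'$ consist of one such conjugate for each of them. Map $U$ to $U'$ by the identity on $U'$, sending $w_j$ to an element of $S'$ of type $m$.

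\smallskip\noindent
\textbf{Case 2.} \emph{Every coset $Ug_ju_l$ arises from at least two pairs.}
Let $U'=\langle U,g_2g_1^{-1},\dots,g_hg_1^{-1}\rangle$. Let $S'\subset S$ be a set of representatives for the $U'$-conjugacy classes of elements of $S$. It has just one element of type $m$. The homomorphism $U\to U'$ is the inclusion.

We claim that $\Omega_D(U)\to\Omega_D(U')$ is onto. Let $W$ be its cokernel. For $g,g'$ in the same right coset of $U'$, define
\[
\Delta(g,g')=g^{-1}d(gg'^{-1})\in W.
\]
Direct computation gives
\[
\Delta(g,g'')=\Delta(g,g')+\Delta(g',g''),\qquad \Delta(gu,g'u)=u^{-1}\Delta(g,g')\quad(u\in F).
\]
Also $\Delta(g,g')=0$ when $Ug=Ug'$. Put $x_j=\Delta(g_j,g_1)$, so that $x_1=0$. The claim amounts to $x_j=0$ for all $j$.

Form a bipartite graph whose vertices are the indices $1,\dots,L$ and the cosets $Ug_ju_l$, with an edge from $l$ to $Ug_ju_l$ for each pair $(j,l)$. This graph is simple, and every vertex has valence at least $2$. It therefore has a $2$-connected block $\mathcal B$ containing at most one cut vertex of the graph, and $\mathcal B$ contains at least two indices. Order the indices by applying Lemma \ref{order} to the images of the $u_l^{-1}$. Either the first or the last index in $\mathcal B$ is not a cut vertex; call it $l_0$.

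All neighbours of $l_0$ lie in the connected graph $\mathcal B-l_0$. For each $j\geq2$, choose a path in $\mathcal B-l_0$ from $Ug_ju_{l_0}$ to $Ug_1u_{l_0}$, and add up the values of $\Delta$ along it. A passage through the index $l$, from $Ug_\alpha u_l$ to $Ug_\beta u_l$, contributes $u_l^{-1}(x_\alpha-x_\beta)$. The total is $u_{l_0}^{-1}x_j$. So the column vector $(x_2,\dots,x_h)$ is annihilated by a matrix
\[
u_{l_0}^{-1}I-\sum_{l\in\mathcal B,\ l\ne l_0}u_l^{-1}M_l
\]
with integral $M_l$. This matrix is invertible by Lemma \ref{order}, and the claim follows.

The sets $dS$ and $dS'$ span the same subspace of $\Omega_D(U')$. Hence $\Omega_D(U)/\langle dS\rangle$ maps onto $\Omega_D(U')/\langle dS'\rangle$. By Lemma \ref{indep}, this gives $\rk U'-|S'|\le\rk U-|S|$.

\smallskip
Repeating these constructions, we may assume that $h\le1$. Apply the induction hypothesis to $s_0,\dots,s_{m-1}$ and the elements of $S$ of type less than $m$. If $h=1$, put $c_m=\rho(w_1)$. This satisfies (2), because the map $\rho$ given by the induction hypothesis is the identity modulo $R_{m-1}$.
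\end{proof}

\subsection*{Shift systems}

We first put the presentation in a convenient form.

\begin{lemma}\label{normal}
Let $\pe$ and $\varphi$ be as in Theorem \ref{main}. Then $\kp\vee S^1$ is homotopy equivalent to the standard complex of a finite presentation
\begin{equation}\label{nf}
\langle E,B,t\mid txt^{-1}=\theta(x)\ (x\in E),\ s\rangle,
\end{equation}
where each $\theta(x)$ is a word in $E\cup B$ and $s$ is a word in $E$. The exponent sum in $t$ restricts to $-\varphi$ on $G$.
\end{lemma}

\begin{proof}
Add a generator $t$ and set $\varphi(t)=-1$. For $j>k$, choose $c_j$ so large that no occurrence of $a_j$ in any $r_i$ has smaller height than the distinguished occurrence of $a_i$. Replace $a_j$ by $x_j=t^{c_j}a_jt^{\varphi(a_j)-c_j}$, and write $x_{j,l}=t^lx_jt^{-l}$. Each relator becomes a word in the $x_{j,l}$, and an occurrence of $a_j$ of height $h$ becomes an occurrence of $x_{j,-h}$.

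Conjugate the relators by powers of $t$. For large $L$ we can arrange that $s$ only involves letters with $0\le l<L$, and that $r_i$ only involves letters with $0\le l\le L$. We can also arrange that $r_i$ contains $x_{i,L}$ exactly once, and contains no $x_{j,L}$ with $i<j\le k$.

Introduce the $x_{j,l}$ as generators, with relations $tx_{j,l}t^{-1}=x_{j,l+1}$ for $0\le l<L$. Then use $r_1,\dots,r_k$ in turn to eliminate $x_{1,L},\dots,x_{k,L}$. This gives \eqref{nf} with $E=\{x_{j,l}:l<L\}$ and $B=\{x_{j,L}:j>k\}$. None of these moves changes the homotopy type.
\end{proof}

For the rest of this subsection, $X$ is the standard complex of a presentation \eqref{nf} and $\Gamma=\pi_1X$. Let $N\le\Gamma$ be the kernel of the exponent sum in $t$, and let $\tilde X$ be the corresponding cover.

We write $\dim$ for the dimension of modules over the group von Neumann algebra $\vN=\vN(\Gamma)$; see \cite[Chapter 6]{lu}. It is additive on short exact sequences, and the dimension of a directed union is the supremum of the dimensions. Also $\dim\vN=1$, and nonzero submodules of free modules have positive dimension.

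\begin{definition}
A \emph{shift system} consists of a countable free group $F$, an endomorphism $\theta$ of $F$, elements $s_0,s_1,\dots\in F$ and a homomorphism $\pi:F\to N$, subject to two conditions. Put $R_{-1}=1$, $R_i=\nc{s_0,\dots,s_i}$ and $R=\bigcup_iR_i$. The conditions are:
\begin{enumerate}
\item[(S1)] $\theta(s_i)\sim s_{i+1}\pmod{R_i}$ for all $i\ge0$;
\item[(S2)] $\pi\theta(x)=t\pi(x)t^{-1}$ for all $x\in F$; $N=\bigcup_jt^{-j}\pi(F)t^j$; and $\pi(x)=1$ if and only if $\theta^j(x)\in R$ for some $j\ge0$.
\end{enumerate}
\end{definition}

Put $Q_i=F/R_i$. By (S1), $\theta$ induces maps $Q_{i-1}\to Q_i$. By (S2), $N$ is the direct limit of $F/R\to F/R\to\cdots$, where each map is induced by $\theta$.

Let $\Omega=\Omega_\vN(F)$. Let $Z_i\le\Omega$ be generated by $ds_0,\dots,ds_i$, and put $Z=\bigcup_iZ_i$. The formula $\theta_*(\lambda\,dx)=\lambda t^{-1}d\theta(x)$ defines an endomorphism of $\Omega$ with $\theta_*Z_{i-1}\subset Z_i$. We associate to the system the numbers
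\[
\eps_i=\dim Z_i/Z_{i-1}\le1,\qquad \tau=\dim\bigcup_{j\geq1}\ker\big(\theta_*^j:\Omega/Z\to\Omega/Z\big).
\]
Since $\Omega/Z=\Omega_\vN(F/R)$, the number $\tau$ depends only on $F/R$ and the maps induced on it by $\theta$ and $\pi$. Throughout, put
\[
\eps=1-b_2^{(2)}(X).
\]

\begin{lemma}\label{initial}
We have $\eps\ge0$, and there is a shift system with $\tau<\infty$ and $\eps_i\ge\eps$ for all $i$. If $\KK$ is a field with $H_2(\tilde X;\KK)=0$, then $\eps>0$ and the elements $s_i$ of this system are linearly independent in $H_1(F;\KK)$.
\end{lemma}

\begin{proof}
Let $F$ be free on $E\sqcup B_0\sqcup B_1\sqcup\cdots$, where the $B_l$ are copies of $B=B_0$. Extend $\theta$ by sending $B_l$ to $B_{l+1}$. Put $s_i=\theta^i(s)$, and let $\pi$ send $B_l$ to $t^lBt^{-l}$ and each letter of $E$ to itself. Reidemeister--Schreier rewriting shows that this is a shift system.

Let $\Omega_l\le\Omega$ be the free summand corresponding to $E\cup B_0\cup\dots\cup B_{l-1}$. Then $Z_l\subset\Omega_l$ and $\theta_*\Omega_l\subset\Omega_{l+1}$. Moreover, $\theta_*$ induces isomorphisms $\Omega_{l+1}/\Omega_l\to\Omega_{l+2}/\Omega_{l+1}$.

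The map $\theta_*$ sends $Z_i/Z_{i-1}$ onto $Z_{i+1}/Z_i$, so the sequence $\eps_i$ is non-increasing. The $l$-fold cyclic cover of $X$ is homotopy equivalent to the complex of
\[
\langle E,B_0,\dots,B_{l-1},T\mid TxT^{-1}=\theta^l(x)\ (x\in E),\ s_0,\dots,s_{l-1}\rangle .
\]
The $2$-cycles supported on the last $l$ cells have dimension $l-\dim Z_{l-1}$. The other cells add at most $|E|$ to this. Since $L^2$-Betti numbers are multiplicative under finite covers,
\[
l\,b_2^{(2)}(X)=l-\dim Z_{l-1}+O(1).
\]
Hence $\eps=\lim\eps_i$, and $\eps_i\geq\eps\geq0$.

Next suppose that $\xi\in\Omega$ and $\theta_*^j\xi\in Z$. We have $Z=Z_{j-1}+\theta_*^jZ$, so after changing $\xi$ by an element of $Z$ we get $\theta_*^j\xi\in Z_{j-1}\subset\Omega_j$. The isomorphisms above then force $\xi\in\Omega_0$. Therefore $\tau\le|E|$.

Finally, suppose that $H_2(\tilde X;\KK)=0$. The complex of $\langle F\mid s_0,s_1,\dots\rangle$ is homotopy equivalent to a subcomplex of $\tilde X$, so the $s_i$ are independent in $H_1(F;\KK)$. In particular, some $s_j$ has nonzero exponent sum in a letter outside $E$, and then $ds_j\notin\Omega_0$. Take the least $j$ with $ds_j\notin\Omega_0$. Then $ds_j$ generates a submodule of $\Omega_1/\Omega_0$ of some dimension $\delta>0$. For every $l$ we have $Z_{j+l-1}\subset\Omega_l$, while the image of $Z_{j+l}$ in $\Omega_{l+1}/\Omega_l$ has dimension $\delta$. Hence $\eps\ge\delta$.
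\end{proof}

Assume from now on that $\eps>0$. Call a shift system \emph{admissible} if it satisfies the following conditions:
\begin{enumerate}
\item[(A1)] $\eps_i\ge\eps$ for all $i$;
\item[(A2)] the $s_i$ are independent in $H_1(F;\Fp)$ for each prime $p$ such that $H_2(\tilde X;\Fp)=0$;
\item[(A3)] $\tau<\infty$.
\end{enumerate}
Call it \emph{minimal} if, in addition, $\tau<\tau_0+\eps$, where $\tau_0$ is the infimum of $\tau$ over all admissible systems. Minimal systems exist by Lemma \ref{initial}. In an admissible system $\dim Z=\infty$, so $Z$ is not contained in a finitely generated submodule of $\Omega$.

A finite family $\A$ of disjoint finite subsets of a basis of $F$ determines a splitting of $F$. We call these subsets \emph{blocks}; they generate the vertex groups. If each of $s_0,\dots,s_i$ is a word in a single block, then $\A$ also determines a splitting $(Q_i,\A)$ of $Q_i$.

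\begin{definition}
A shift system is \emph{reduced up to $m$} if $F$ has a basis and families of blocks $\A_{-1}=\emptyset,\A_0,\dots,\A_m$ such that, for $0\le i\le m$:
\begin{enumerate}
\item[(R1)] each block of $\A_{i-1}$ lies in a block of $\A_i$, and $s_i$ is a word in one block of $\A_i$;
\item[(R2)] the normal form of $s_i$ with respect to $\A_{i-1}$ remains a cyclically reduced normal form in $(Q_{i-1},\A_{i-1})$, where it represents a hyperbolic element that is not a proper power.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reduced}
If a shift system is reduced up to $m$, then $Q_i$ is locally indicable for $i\le m$, and $s_0,\dots,s_m$ is $Q_m$-reducible.
\end{lemma}

\begin{proof}
By Theorem \ref{bh} and induction, each $Q_i$ with $i\leq m$ is locally indicable. The same theorem and (R1) show that the vertex groups of $(Q_i,\A_i)$ embed in $Q_m$.

Let $\T_i$ be the tree of the splitting of $F$ given by $\A_{i-1}$. The elements $s_0,\dots,s_{i-1}$ are elliptic in it. By (R2), the word $s_i$ traces a fundamental segment in $\T_i$ that projects isomorphically to a fundamental segment in the tree of $(Q_{i-1},\A_{i-1})$. By Theorem \ref{bh}, its edges lie in distinct $R_i$-orbits.

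These edges have the form $ue$, where $e$ belongs to a fixed set of orbit representatives and $u$ is an initial subword of $s_i$. All such $u$ lie in one vertex group of $\A_i$. Those that are distinct in $Q_i$ therefore remain distinct in $Q_m$, so the edges lie in distinct $R_m$-orbits.
\end{proof}

The next proposition is the central step of the proof.

\begin{prop}\label{inj}
If a minimal shift system is reduced up to $m\ge0$, then $\theta:Q_{m-1}\to Q_m$ is injective.
\end{prop}

\begin{proof}
Suppose that $g\notin R_{m-1}$ and $\theta(g)\in R_m$. We construct an admissible system with $\tau^+\le\tau-\eps$, which contradicts minimality.

\smallskip\noindent
\textbf{Step 1: a marked subgroup.}
Write $F=A*F'$, where $A$ is finitely generated and contains $g,s_0,\dots,s_{m-1}$. The group $\Pi=A/\nc{s_0,\dots,s_{m-1}}$ is a free factor of $Q_{m-1}$, so it is locally indicable.

For $1\le i\le m$, use (S1) to write $\theta(s_{i-1})=w_iv_i$. Here $w_i$ is a conjugate of $s_i$, and $v_i$ is a product of conjugates of $s_0^{\pm1},\dots,s_{i-1}^{\pm1}$. Write $\theta(g)$ as a product of conjugates of $s_0^{\pm1},\dots,s_m^{\pm1}$. Let $U$ be generated by $\theta(A)$ and all the conjugates of the $s_i$ just used. Let $S$ be a set of representatives for the $U$-conjugacy classes of these conjugates, chosen to contain $w_1,\dots,w_m$.

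Then $\theta$ induces an epimorphism $\Pi\to U/\nc{S}$ that kills $g$. The target is obtained from $\Pi$ by adjoining a basis of $U$ as new generators, and imposing the relations
\[
x=\theta(x)\quad(x\text{ in a basis of }A),\qquad w=1\quad(w\in S\setminus\{w_1,\dots,w_m\}).
\]
Indeed, these imply $w_iv_i=1$, and hence $w_i=1$ by induction on $i$.

There are $\rk U$ new generators and $\rk A+|S|-m$ relations. The exponent vectors of the relations span $\Z^{\rk U}$, because $\Pi$ maps onto the target. They cannot be independent, by Theorem \ref{equations}. So there are more relations than generators, that is,
\begin{equation}\label{gain}
\rk U-|S|\le\rk A-m-1.
\end{equation}

\smallskip\noindent
\textbf{Step 2: a new system.}
By Lemma \ref{reduced} we can apply Proposition \ref{merge} to $(U,S)$, obtaining $C$, $\rho$ and the elements $c_i$. The set of types is $J=\{i:\kappa\le i\le m\}$, where $\kappa$ is $0$ or $1$. By \eqref{gain},
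\begin{equation}\label{rank}
\rk A-\rk C\ge\kappa.
\end{equation}
Let $F^+$ be the abstract free product $C*F'$. Define $f:F\to F^+$ to be $\rho\theta$ on $A$ and the identity on $F'$. Define $\iota:F^+\to F$ to be the inclusion on $C$ and $\theta$ on $F'$. Then $\iota f\equiv\theta\pmod{R_m}$. Put
\[
\theta^+=f\iota,\qquad\pi^+=\pi\iota,\qquad s_i^+=c_i\ \ (i\in J),\qquad s_i^+=f(s_{i-1})\ \ (i>m).
\]
It is convenient to index the new relators by $i\ge\kappa$, rather than from $0$. Proposition \ref{merge} gives
\begin{equation}\label{tri}
f(s_{i-1})\sim s_i^+\pmod{R^+_{i-1}}\ \ (i\ge1),\qquad \iota(s_i^+)\sim s_i\pmod{R_{i-1}}\ \ (i\ge\kappa).
\end{equation}
In particular $f(R_{i-1})\subset R_i^+$ and $\iota(R_i^+)\subset R_i$, and (S1) follows for the new system.

We check (S2). We have $\pi^+f=\pi\theta$. Hence $\pi^+\theta^+(x)=t\pi^+(x)t^{-1}$, and $\pi^+(F^+)$ contains $t\pi(F)t^{-1}$. Clearly $\pi^+$ kills $R^+$. If $\pi^+(x)=1$, then $(\iota f)^j\iota(x)\in R$ for some $j$, and so $(\theta^+)^{j+1}(x)\in R^+$. Thus we have a shift system.

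By \eqref{tri}, the map $\iota_*(\lambda\,dx)=\lambda\,d\iota(x)$ sends $Z_i^+/Z_{i-1}^+$ onto $Z_i/Z_{i-1}$. Hence $\eps_i^+\ge\eps_i$, which gives (A1). Condition (A2) also follows from \eqref{tri}.

\smallskip\noindent
\textbf{Step 3: the estimate for $\tau^+$.}
Define $f_*:\Omega\to\Omega^+$ by $f_*(\lambda\,dx)=\lambda t^{-1}df(x)$. Write $\ind=\dim\ker-\dim\coker$. By the snake lemma, this index is additive in short exact sequences whenever the dimensions involved are finite. By construction and \eqref{rank},
\[
\ind f_*=\rk A-\rk C\ge\kappa.
\]

The restriction $Z_m\to Z^+_{m+1}$ has index
\[
\dim Z_m-\dim Z_{m+1}^+\le\sum_{i=0}^m\eps_i-\sum_{i=\kappa}^{m+1}\eps_i\le\kappa-\eps_{m+1}.
\]
For $l>m$, the induced map $Z_l/Z_m\to Z^+_{l+1}/Z^+_{m+1}$ is onto. Its kernel has dimension
\[
\sum_{i=m+1}^l(\eps_i-\eps^+_{i+1})\le\eps_{m+1}-\eps_{l+1}\le\eps_{m+1}-\eps.
\]
Taking the union over $l$, we find that $f_*:Z\to Z^+$ has index at most $\kappa-\eps$. Consequently the induced map $\bar f:\Omega/Z\to\Omega^+/Z^+$ has index at least $\eps$.

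Let $T$ and $T^+$ be the submodules whose dimensions are $\tau$ and $\tau^+$. On the quotients we have $\iota_*\bar f=\theta_*$ and $\bar f\iota_*=\theta^+_*$. It follows that $\bar f^{-1}(T^+)=T$. So $\ker\bar f\subset T$, and $T^+/\bar f(T)$ embeds in $\coker\bar f$. Therefore
\[
\tau^+\le\tau-\ind\bar f\le\tau-\eps.\qedhere
\]
\end{proof}

\begin{prop}\label{dichotomy}
Suppose that $b_2^{(2)}(X)<1$. Then either $\Gamma$ is locally indicable, or there is a prime $p$ such that $\Gamma$ has an element of order $p$ and $H_2(\tilde X;\Fp)\ne0$.
\end{prop}

\begin{proof}
Assume that there is no such prime, and fix a minimal system. We show by induction on $m$ that it can be changed, without altering the groups $Q_i$ for $i\ge m-1$ or the maps induced on them, into a minimal system that is reduced up to $m$ and has two further properties:
\begin{enumerate}
\item[(M1)] the vertex groups of $(Q_{m-1},\A_m)$ are elliptic in every $Q_{m-1}$-tree in which $s_m$ and the vertex groups of $(Q_{m-1},\A_{m-1})$ are elliptic;
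\item[(M2)] $\theta$ maps each vertex group of $(Q_{m-1},\A_{m-1})$ to an elliptic subgroup of $(Q_m,\A_m)$.
\end{enumerate}
For $m=-1$ nothing is required. We pass from $m$ to $m+1$ in three steps.

\smallskip\noindent
\textbf{Step 1: $s_{m+1}$ is hyperbolic in $(Q_m,\A_m)$.}
For $m=-1$ this says that $s_0\ne1$, which follows from (A1). Let $m\ge0$.

Let $\T$ be a $Q_m$-tree in which $s_{m+1}$ and the vertex groups of $(Q_m,\A_m)$ are elliptic. By Proposition \ref{inj}, $\T$ is also a $Q_{m-1}$-tree via $\theta$. For this action $s_m$ is elliptic by (S1), and the vertex groups of $(Q_{m-1},\A_{m-1})$ are elliptic by (M2). So (M1) gives:
\begin{equation}\label{pull}
\text{$\theta$ maps the vertex groups of $(Q_{m-1},\A_m)$ to elliptic subgroups for $\T$.}
\end{equation}

If $s_{m+1}$ were elliptic in $(Q_m,\A_m)$, we could take $\T$ to be the tree of this splitting. Then \eqref{pull} and (S1) would show, by induction on $i$, that every $s_i$ is conjugate modulo $R_{i-1}$ to a word in a block of $\A_m$. Hence $Z$ would lie in the submodule generated by the finitely many $dx$ with $x$ in a block. This contradicts (A1).

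\smallskip\noindent
\textbf{Step 2: $s_{m+1}$ is not a proper power in $Q_m$.}
Suppose that $s_{m+1}\equiv u^p\pmod{R_m}$ for a prime $p$. Then $s_0,\dots,s_{m+1}$ are dependent in $H_1(F;\Fp)$, so $H_2(\tilde X;\Fp)\neq0$ by (A2). Since $\pi(u)^p=1$, our assumption forces $\pi(u)=1$. Thus $\theta^j(u)\in R$ for all large $j$.

Let $Z_i'$ and $Z'$ be the analogues of $Z_i$ and $Z$ in $\Omega_{\Z[\Gamma]}(F)$. We have $s_{m+1+j}\sim\theta^j(u)^p\pmod{R_{m+j}}$. Hence $ds_i\in pZ'+Z'_{i-1}$ for all $i$ greater than some $l$, and so $Z'=pZ'+Z'_l$.

Choose a finitely generated free factor $A$ of $F$ containing $s_0,\dots,s_l$. The image of $Z'$ in the free abelian group $\Omega_{\Z[\Gamma]}(F)/\Omega_{\Z[\Gamma]}(A)$ is $p$-divisible, hence zero. Therefore $Z\subset\Omega_\vN(A)$, which contradicts (A1).

\smallskip\noindent
\textbf{Step 3: a change of basis.}
Let $A_1,\dots,A_r\le F$ be generated by the blocks of $\A_m$, and let $V_1,\dots,V_r$ be their images in $Q_m$. Consider all splittings
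\[
Q_m=V_1'*\dots*V_r'*F(Y),\qquad V_j'\text{ conjugate to }V_j.
\]
Choose one for which a cyclically reduced conjugate of $s_{m+1}$ involves as few as possible of the factors $V_j'$ and $\langle y\rangle$, $y\in Y$. Let $V$ be the free product of the factors involved.

We claim that $V$ is elliptic in every $Q_m$-tree in which $s_{m+1}$ and the $V_j$ are elliptic. If not, the action on such a tree gives a splitting of $V$ in which $s_{m+1}$ is conjugate into a vertex group $V''\ne V$, and in which each $V_j'\le V$ is elliptic. By the Kurosh subgroup theorem, each vertex group of this splitting is a free product of a free group and conjugates of some of these $V'_j$. Each $V_j'\le V$ is used exactly once. Killing the $V'_j$ shows that the total free rank is unchanged. So $V''$ has fewer factors than $V$, which contradicts our choice.

Put $\hat F=A_1*\dots*A_r*F(Y)$. The chosen splitting gives an isomorphism $\hat F/\nc{s_0,\dots,s_m}\to Q_m$. Lift it and its inverse to homomorphisms $\alpha:\hat F\to F$ and $\beta:F\to\hat F$ that restrict to conjugations on each $A_j$. Put $\hat\theta=\beta\theta\alpha$ and $\hat\pi=\pi\alpha$. Define
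\[
\hat s_i=s_i\ \ (i\le m),\qquad \hat s_i=\beta(s_i)\ \ (i>m+1),
\]
and let $\hat s_{m+1}$ be a syllable-by-syllable lift of the chosen cyclically reduced conjugate of $s_{m+1}$. For all $i$,
\[
\alpha(\hat s_i)\sim s_i\pmod{R_{i-1}},\qquad\beta(s_i)\sim\hat s_i\pmod{\hat R_{i-1}}.
\]
This gives (S1). It also gives (A1) and (A2), as in Step 2 of Proposition \ref{inj}. For $i\ge m$ the map $\alpha$ identifies $\hat Q_i$ with $Q_i$, compatibly with the induced maps. So (S2) holds and $\tau$ is unchanged. Thus the new system is minimal.

Keep the families $\A_0,\dots,\A_m$. Obtain $\A_{m+1}$ from $\A_m$ by merging the blocks and letters that generate $V$ into one block. By Steps 1 and 2, the new system is reduced up to $m+1$. Property (M1) for $m+1$ follows from the claim. Property (M2) for $m+1$ is empty if $m=-1$. Otherwise it follows from \eqref{pull}, applied to the tree of $(Q_m,\A_{m+1})$. This completes the induction.

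\smallskip
By Lemma \ref{reduced}, every group $Q_i$ of the original minimal system is locally indicable. Direct limits preserve local indicability: if a finitely generated subgroup of the limit has finite abelianization, this is witnessed by finitely many relations, and these hold at some finite stage. Hence $F/R$ and $N$ are locally indicable. Since $\Gamma/N\cong\Z$, so is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{normal}, $\kp\vee S^1$ is homotopy equivalent to a complex $X$ as above. We have $\Gamma=G*\Z$ and $b_2^{(2)}(X)=b_2^{(2)}(\kp)$. Lemma \ref{initial} gives $b_2^{(2)}(\kp)\le1$.

Suppose that the inequality is strict. Then (1) implies (2) by the integrality in Theorem \ref{hughes}. Next, (2) implies (3), since $\pi_2(\kp)$ embeds in the space of $L^2$-cycles of the universal cover. It is standard that (3) implies (4). Finally, if $G$ is torsion-free then so is $\Gamma$, and (1) follows from Proposition \ref{dichotomy}.
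\end{proof}

\begin{proof}[Proof of Theorem \ref{alex}]
Let $X$ be as in the previous proof. The complex $\tilde X$ has the same second homology as the infinite cyclic cover of $\kp$. So the first assertion is Lemma \ref{initial} with $\KK=\Q$. If the rank is $k+1$ modulo every prime, the second alternative of Proposition \ref{dichotomy} cannot occur. Hence $G$ is locally indicable, and $\kp$ is aspherical by Theorem \ref{main}.
\end{proof}

In the next two examples $\varphi(t)=1$, $\varphi(x)=\varphi(y)=0$, $x_i=t^ixt^{-i}$ and $y_i=t^iyt^{-i}$.

\begin{ej}\label{exh2}
Let $u$ and $v$ lie in the commutator subgroup of the free group on the $x_i$ and $y_i$, and suppose that $u$ involves no $x_i$ with $i\le0$. Consider
\[
\pe=\langle x,y,t\mid x_0^{-1}x_1u,\ y_0^{-1}y_1v\rangle.
\]
The first relator has a unique relative minimum at $x$. The columns of the Alexander matrix corresponding to $x$ and $y$ form the matrix $(z-1)I$. By Theorem \ref{alex}, the group is locally indicable and $\kp$ is aspherical. Here $H_1(\kp)=\Z^3$ and $H_2(\kp)=\Z^2$.
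\end{ej}

\begin{ej}\label{exhig}
Consider $\pe=\langle x,t\mid x_4x_0^{-1},\ x_1x_0x_1^{-1}x_0^{-2}\rangle$. The first relator is concatenable. The kernel of $\varphi$ is Higman's group \cite{hig2}, which is nontrivial, finitely generated, perfect and torsion-free. So $G$ is torsion-free but not locally indicable, and the value $b_2^{(2)}(\kp)=1$ must be excluded in Theorem \ref{main}. Adding free generators gives such examples in every positive deficiency.
\end{ej}

\begin{ej}
Consider $\pe=\langle x,y,t\mid x^3(xy)^{-2},\ y^7(xy)^{-2}\rangle$. It has the homology of a circle, and it presents $P*\Z$, where $P$ is the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$. This group is torsion-free but not locally indicable. So Theorem \ref{alex} does not extend to two arbitrary relators. The first relator is weakly concatenable in the sense of \cite[Definition 2.17]{bm1}, so that condition cannot replace ours either.

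In fact, by the recent preprint \cite{und}, triviality is undecidable for presentations with two generators and two relators. Restricting to perfect groups and adding a free generator shows that local indicability is undecidable for homology circle presentations with two relators.
\end{ej}

\begin{remark}\label{gap}
The proof of \cite[Theorem 2.5]{bm1} uses \cite[Lemma 2.7]{bm1} to show that an outermost edge of each rewritten translate of $s$ is properly involved. We refer here to the arXiv version. The lemma asserts that a cyclically reduced word admits no factorization of a certain form. However,
\[
a(ab^{-1})a^{-1}\cdot c(ab^{-1})c^{-1}
\]
is such a factorization, with $w_0=a$, $w_1=c$ and $S_0=S_1=ab^{-1}$ in the notation of that lemma.

Improper involvement does occur. In \eqref{nf} take $E=\{x,y\}$, $B=\{b\}$, $\theta(x)=y[b,x]$, $\theta(y)=b$ and $s=x$. This is a homology circle presentation. The new letter $b$ appears in $s_1=y[b,x]$, but disappears modulo $s_0$. This is the reason for passing to a minimal system.
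\end{remark}

\section{Applications to mapping tori and Adian presentations}

We first restate our results for one-relator quotients of mapping tori.

\begin{corollary}\label{tori}
Let $H$ be a finitely generated ascending HNN extension of a free group of any rank, with associated epimorphism $\varphi:H\to\Z$. Let $s\in\ker\varphi$ and $G=H/\nc{s}$. If $b_1^{(2)}(G)\neq b_1^{(2)}(H)$, then $G$ is locally indicable if and only if it is torsion-free.
\end{corollary}

\begin{proof}
By \cite[Proposition 2.3]{fh}, $H$ has a finite presentation
\[
\langle E,B,t\mid txt^{-1}=\theta(x)\ (x\in E)\rangle,
\]
where the $\theta(x)$ are words in $E\cup B$, $\varphi(t)=1$, and $\varphi$ vanishes on $E\cup B$. Its relators are relatively concatenable with respect to $-\varphi$. Let $\pe$ be obtained by adding the relator $s$. Since $G$ is infinite, the Euler characteristic gives
\[
b_1^{(2)}(G)=|B|-1+b_2^{(2)}(\kp).
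\]
If $s$ is the empty word, then $b_2^{(2)}(\kp)\ge1$, and equality holds by Theorem \ref{main}. Hence $b_1^{(2)}(H)=|B|$. For the given $s$, the hypothesis therefore says that $b_2^{(2)}(\kp)\neq1$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
Let $H$, $\varphi$ and $s$ be as in Corollary \ref{tori}. Suppose that, for every prime $p$, the class of $s$ is not a torsion element of the $\Fp[z^{\pm1}]$-module $H_1(\ker\varphi;\Fp)$. Then $H/\nc{s}$ is locally indicable.
\end{corollary}

\begin{proof}
Use the presentation above. The rows of the Alexander matrix coming from $E$ are independent modulo $p$, since they contain a square submatrix $zI-M$ with $M$ integral. The hypothesis says that the row of $s$ is independent of them. Now apply Theorem \ref{alex}.
\end{proof}

An \emph{Adian presentation} has the form $\pe=\langle a_1,\dots,a_n\mid u_1=v_1,\dots,u_m=v_m\rangle$, where the $u_i$ and $v_i$ are nonempty positive words. The graphs $T(\pe)$ and $I(\pe)$ have the generators as vertices and one edge for each relation. In $T(\pe)$ this edge joins the first letters of $u_i$ and $v_i$, and in $I(\pe)$ it joins their last letters. The next result extends \cite[Corollary 3.3]{bm1}, where the deficiency is $1$ and the abelianization is $\Z$. It applies in particular to labelled oriented graphs that are not trees.

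\begin{corollary}\label{adian}
Let $\pe$ be an Adian presentation of $G$ with $m$ relations, and let $\varphi:G\to\Z$ be an epimorphism that is positive on every generator. Suppose that $T(\pe)$ or $I(\pe)$ becomes a forest after one edge is deleted. If the Alexander matrix has rank $m$, then $G$ is locally indicable if and only if it is torsion-free. If it has rank $m$ modulo every prime, then $G$ is locally indicable and $\kp$ is aspherical.
\end{corollary}

\begin{proof}
Reading all words backwards exchanges the two graphs and does not change the complex, so we may work with $T(\pe)$. The least level in $u_iv_i^{-1}$ is attained exactly at the first letters of $u_i$ and $v_i$. The edges of a forest can be ordered so that each has an endpoint that lies on no earlier edge. Hence the $m-1$ relators corresponding to the forest are concatenable, and Theorems \ref{main} and \ref{alex} apply.
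\end{proof}

We leave two extensions open. We do not know whether Corollary \ref{tori} holds whenever $\ker\varphi$ is locally free. Nor do we know whether $\Z$ can be replaced in Theorem \ref{main} by an arbitrary locally indicable quotient, as it can in \cite{bm2} when every relator is constrained. Our proof needs a free group that the deck transformation maps into itself, and neither setting provides one in general.

\end{document}
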